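# Confidence intervals that gain from the boundary and are never longer

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct confidence intervals for a scalar parameter that use the boundary of a convex parameter set and are never longer than the standard interval, which ignores it. Such intervals were known for one inequality, and the case of several was open. In the normal shift model we solve the problem for every closed convex set in every dimension $d$. The interval has at least nominal coverage everywhere. At a reference point chosen in advance, its expected length at the 95% level is at most 1.49 times the least attainable by any valid confidence set, and at most 1.26 times at the vertex of a cone. A refinement, with arbitrarily small loss in these constants, is within a factor of order $d^{1/2}$ of optimal at all parameter values simultaneously, and we show that this order cannot be improved. By contrast, regions whose coverage is exactly nominal can be longer than necessary by an unbounded factor. Validity rests on a new Gaussian inequality. We also give uniform asymptotic versions that allow different rates of convergence and asymptotically collinear scores, and we illustrate the results with sign restrictions and mixed models.

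## 1 Introduction

Variance components are nonnegative, covariance matrices are positive semidefinite, and the signs of some regression coefficients are known. Near the boundary of the parameter set, such constraints invalidate the usual approximations. They also carry information, sometimes most of what is available about the parameter of interest. The methods that most simply restore validity discard that information.

Let $\theta=(\psi,\lambda)\in\Theta\subseteq\mathbb R^d$, where $\psi$ is the scalar parameter of interest and $\Theta$ is convex. In regular models, inference reduces asymptotically to observing $X\sim \mathrm N_d(\theta,\mathcal I^{-1})$, where $\mathcal I$ is the information matrix. Write $z_p$ for the standard normal $p$-quantile, $z=z_{1-\alpha/2}$, and $\bar{\mathcal I}=1/(\mathcal I^{-1})_{11}$ for the efficient information. The standard interval is $X_1\pm z\bar{\mathcal I}^{-1/2}$. We seek an interval $C$ with

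$$
\inf_{\theta\in\Theta}\mathrm P_\theta\{\psi\in C(X)\}\ge 1-\alpha,\qquad |C(x)|\le 2z\bar{\mathcal I}^{-1/2}\ \text{ for every }x, \tag{1}
$$

that is also nearly as short as the constraints permit. Here $|C|$ is Lebesgue measure.

Shedden and Ekvall (2026) show that the efficient score statistic, and the profile score statistic on an extended parameter set, have asymptotically exact coverage uniformly up to the boundary. In the normal model both give the standard interval. Their least favorable test does use the boundary, but it is one-sided, has one nuisance parameter, and loses power away from the boundary. The profile likelihood interval with the $\chi^2_1$ critical value satisfies the second part of (1) but not the first (Batlle et al., 2023), and its coverage can tend to zero as $d$ grows. Elliott et al. (2015) and Ketz (2018) give valid tests that use the constraints, without a guarantee of the form (1). For sign restrictions, Ketz and McCloskey (2025) intersect one-sided intervals and calibrate them numerically. Their 95% interval can be about 2% longer than the standard one.

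The closest result is due to Cox (2026), who obtains (1) when $\Theta$ is a half-space. For several inequalities he suggests replacing them by one fixed combination, reports that other direct extensions appear to be invalid, and leaves the problem open. At the boundary, his construction can at best halve the expected length, whereas the attainable reduction is unbounded (Section 4.1).

We make three contributions. First, we obtain (1) for every closed convex $\Theta$, with nearly optimal expected length at a reference point such as the one where all constrained parameters vanish (Theorem 1). The constants depend on neither $\Theta$, $\mathcal I$ nor $d$. The endpoints are maxima and minima of four affine functions of $X$, and the critical value is the usual $z$. The affine confidence limits and the benchmark for length come from Pratt (1961), Donoho (1994), Cai and Low (2004), Cai et al. (2013) and Armstrong and Kolesár (2018). The new step is to combine such limits with no correction for multiplicity, which Lemma 2 makes possible.

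Second, we determine what can be achieved at all parameter values at once. A refinement of the interval retains (1) and is everywhere within a factor of order $d^{1/2}$ of optimal. No valid confidence set improves on this order, even if allowed to be longer than the standard interval (Theorem 4). Thus (1) costs only a constant factor, both at a chosen point and in the worst case. Requiring exact coverage is far more costly (Proposition 3).

Third, we transfer the results to asymptotically normal models, uniformly over sets that contain boundary points (Theorem 5). The normalized information need not converge, and the scores may become collinear. The transfer requires an estimator of the information that is asymptotically independent of the estimator of $\theta$. Sample splitting or a vanishing random perturbation provides one.

Section 4 treats sign restrictions and covariance parameters in mixed models. We do not consider vector-valued $\psi$.

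## 2 Intervals in the normal model

### 2.1 Model and intervals

Let $\Theta$ be closed and convex and $\mathcal I$ known. A linear change of coordinates that only rescales $\psi$ makes $\mathcal I$ the identity, so in this section $X\sim\mathrm N_d(\theta,I_d)$ and $\psi=\theta_1$. Let $e$ be the first unit vector, $\Pi$ the projection onto $\Theta$, $Z\sim\mathrm N_d(0,I_d)$, and $\Phi$ and $\phi$ the standard normal distribution function and density. A confidence set, possibly randomized, is *valid* if it satisfies the first part of (1).

For $\theta\in\Theta$ and $r\ge0$, define

$$
\omega_\pm(\theta,r)=\max\{\pm(\theta'_1-\theta_1):\theta'\in\Theta,\ \|\theta'-\theta\|\le r\},\qquad \omega(\theta)=\omega_+(\theta,z)+\omega_-(\theta,z).
$$

Thus $\omega(\theta)\le 2z$, with equality far from the boundary. By convexity of $\Theta$,

$$
\omega_\pm(\theta,r)\le (r/z)\,\omega_\pm(\theta,z),\qquad r\ge z. \tag{2}
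$$

Fix a reference point $\theta^\circ\in\Theta$, and let $\mathcal L$ be the largest linear subspace with $\Theta+\mathcal L=\Theta$. For example, if $\Theta=\mathbb R\times[0,\infty)^{d-1}$ in the original coordinates and $\theta^\circ=0$, then $\theta^\circ+\mathcal L$ is the set where $\lambda=0$ and $\psi$ is arbitrary.

Besides $X_1$, we use three estimators. The first is $f_0(x)=\theta^\circ_1+\langle a_0,x-\theta^\circ\rangle$, where $a_0$ is the projection of $e$ onto $\mathcal L$. It is the maximum likelihood estimator in the submodel $\theta^\circ+\mathcal L$. The other two have biases of known sign. Proofs not given in the text are in Appendix A.

**Lemma 1.** *There are affine functions $f_+$ and $f_-$, with gradients $a_\pm$ of norms $\sigma_\pm$, such that*

1. *$f_-(\theta)\le\theta_1\le f_+(\theta)$ for every $\theta\in\Theta$;*
2. *$f_\pm(\theta^\circ)\pm z\sigma_\pm=\theta_1^\circ\pm\omega_\pm(\theta^\circ,z)$; and*
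3. *$\sigma_\pm^2\le\langle a_\pm,e\rangle$, and $a_\pm-e$ is orthogonal to $\mathcal L$.*

With $\sigma_0=\|a_0\|$, it follows that $\sigma_0\le\sigma_\pm\le1$ and $z\sigma_\pm\le\omega_\pm(\theta^\circ,z)$. Each of $f_\pm$ comes from one convex program that does not involve $X$. If $\Theta-\theta^\circ$ is a cone, one can take $f_\pm(\theta^\circ)=\theta^\circ_1$ and let $\pm a_\pm$ be the projection of $\pm e$ onto that cone.

For $\varepsilon\ge0$, let

$$
I_e=X_1\pm z,\qquad I_0=f_0(X)\pm z\sigma_0,
$$
$$
I_+=\{f_+(X)+\varepsilon\sigma_+\}\pm z\sigma_+,\qquad I_-=\{f_-(X)-\varepsilon\sigma_-\}\pm z\sigma_-.
$$

Write $I_j=[L_j,U_j]$. Let $\vee$ and $\wedge$ denote the maximum and minimum of intervals, taken endpoint by endpoint, and define

$$
G=(I_e\wedge I_+)\vee(I_-\wedge I_0). \tag{3}
$$

The basic interval $C_0$ is $G$ with $\varepsilon=0$. When $\Theta$ is a half-space with $\theta^\circ$ on its boundary, $C_0$ is the interval of Cox (2026).

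The refinement uses profile likelihood limits. For $s\ge0$, let $m_s(x)$ and $m_{-s}(x)$ be the largest and smallest values of $\theta_1$ on

$$
\Theta_s(x)=\{\theta\in\Theta:\|x-\theta\|^2-\|x-\Pi x\|^2\le s^2\}.
$$

By the Pythagorean inequality, every point of $\Theta_s(x)$ is within $s$ of $\Pi x$. Put

$$
\eta=\eta(z,\varepsilon)=\Phi(-\sqrt2\,z)-\Phi(-\sqrt2\,z-\varepsilon).
$$

For $\varepsilon>0$, let $\rho=d^{1/2}+\{2\log(d/\eta^2)\}^{1/2}$, $R=\rho+2z$, and

$$
C_\varepsilon=\bigl(G\wedge[m_\rho,m_R]\bigr)\vee[m_{-R},m_{-\rho}]. \tag{4}
$$

We have $\eta\le\varepsilon$ and $\eta\le e^{-z^2}$, so $\rho\ge 2z$. Gaussian concentration and the Cauchy–Schwarz inequality give

$$
\mathrm P(\|Z\|>\rho)\le\eta^2/d<\eta,\qquad \mathsf E\bigl[\|Z\|\,1\{\|Z\|>\rho\}\bigr]\le\eta. \tag{5}
$$

We have not optimized $\rho$. For routine use we have $C_0$ in mind.

### 2.2 A Gaussian inequality

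The interval $C_0$ can miss $\psi$ through either of two upper limits or either of two lower limits, so a union bound gives non-coverage at most $2\alpha$. The next lemma removes the factor two. Let $\gamma$ be the standard normal measure, and call two sets *separated* if every point of one is at distance at least $2z$ from every point of the other.

**Lemma 2.** *Let $z>0$ and $\varepsilon\ge0$. Let $u_+$ and $u_-$ be unit vectors with nonnegative first coordinates, and let $F$ be a Borel set, invariant under translation along $e$, with $\gamma(F)\le\eta(z,\varepsilon)$. If $A$ and $B$ are separated Borel sets with*

$$
\begin{aligned}
A&\subseteq\{w_1<-z\}\cup\{\langle u_+,w\rangle<-z-\varepsilon\}\cup F,\\
B&\subseteq\{w_1>z\}\cup\{\langle u_-,w\rangle>z+\varepsilon\}\cup F,
\end{aligned} \tag{6}
$$

*then $\gamma(A)+\gamma(B)\le2\Phi(-z)$.*

In particular, suppose $T$ is 1-Lipschitz and $\min(w_1,\langle u_+,w\rangle)\le T(w)\le\max(w_1,\langle u_-,w\rangle)$. Then $|T(Z)|$ is stochastically no larger than $|Z_1|$, although $T(Z)$ need not have mean or median zero.

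The proof uses the symmetrization of Ehrhard (1983) and the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975). The latter says that the open $\delta$-neighborhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+\delta)$.

*Proof.* We first separate the roles of $u_+$ and $u_-$. Let $H_-=\{w_1<-z\}$ and $H_+=\{w_1>z\}$. Each of the pairs

$$
(A\cup H_-,\ B\cap H_+),\qquad (A\cap H_-,\ B\cup H_+)
$$

is separated and satisfies (6). The four measures sum to $\gamma(A)+\gamma(B)+2\Phi(-z)$. It therefore suffices to prove the conclusion for each pair. The reflection $w\mapsto-w$ turns the second pair into one of the first kind, so we may assume $B\subseteq H_+$.

We next reduce to the plane, adding a dummy coordinate if $d=1$. Let $\Phi\{a(t)\}$ and $\Phi\{b(t)\}$ be the Gaussian measures of the sections of $A$ and $B$ at $w_1=t$, and put

$$
A^*=\{(t,y):y<a(t)\},\qquad B^*=\{(t,y):y>-b(t)\}.
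$$

These sets have the same measures as $A$ and $B$, and $B^*\subseteq\{t>z\}$. They are also separated. Indeed, suppose $(t,y)\in A^*$, $(t',y')\in B^*$ and $|t-t'|<2z$. The corresponding sections of $A$ and $B$ are at distance at least $\delta=\{4z^2-(t-t')^2\}^{1/2}$. Isoperimetry gives $a(t)+\delta\le-b(t')$, so $y'-y\ge\delta$.

Let $\vartheta\in[0,\pi/2]$ be the angle between $u_+$ and $e$. We claim that

$$
A^*\subseteq\{t<-z\}\cup\{t\cos\vartheta+y\sin\vartheta<-z\}\cup\{y<-\sqrt2\,z\}. \tag{7}
$$

Fix $t\ge-z$. Let $k=-(z+t\cos\vartheta)/\sin\vartheta\le0$, with $k=-\infty$ if $\vartheta=0$, and let $k'=\max(k,-\sqrt2\,z)$. By (6),

$$
\Phi\{a(t)\}\le\Phi(k-\varepsilon)+\eta\le\Phi(k'-\varepsilon)+\eta\le\Phi(k').
$$

The last step holds because $\phi$ increases on the negative axis. Thus $a(t)\le k'$, which proves (7).

Finally, consider the circle of radius $r$ about the origin. If $r\le z$, it meets neither $A^*$ nor $B^*$. If $r>z$, an open half-plane at distance $z$ from the origin covers an arc of angle $2\beta$, where $\beta=\arccos(z/r)$. We show that $A^*\cup B^*$ covers a total angle of at most $4\beta$.

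If $A^*$ misses the circle, the angle is at most $2\beta$.

If $B^*$ misses the circle, we use (7). For $r\le\sqrt2\,z$ only the first two half-planes meet the circle, and they cover at most $4\beta$. For $r>\sqrt2\,z$ we have $\beta>\pi/4$. The three arcs have half-angles at most $\beta$ and centers in one quarter circle, so they cover at most $\pi/2+2\beta<4\beta$.

If both sets meet the circle, choose a point of each on it. Each of the two arcs joining these points contains an open subarc that avoids both sets and has one endpoint in the closure of each. By separation, its chord has length at least $2z$, so its angle is at least $\pi-2\beta$. The covered angle is again at most $2\pi-2(\pi-2\beta)=4\beta$.

The set $\{|t|>z\}$ covers the angle $4\beta$ exactly. Integrating over $r$ gives the conclusion. ∎

To apply the lemma, call an interval $[L(x),U(x)]$ *regular* if $0\le U-L\le2z$ everywhere and $U(x)<L(y)$ implies $\|x-y\|\ge2z$.

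**Lemma 3.** *The following are regular: $f\pm z\sigma$, for an affine $f$ whose gradient has norm $\sigma\le1$; $[m_{s-z},m_{s+z}]$, for $s\in\mathbb R$; and the maximum and minimum of two regular intervals.*

### 2.3 Coverage and length

**Theorem 1.** *For every closed convex $\Theta\subseteq\mathbb R^d$, $\theta^\circ\in\Theta$, $\alpha\in(0,1)$ and $\varepsilon\ge0$, the following hold.*

1. *The interval $C_\varepsilon$ is valid.*
2. *It is nonempty and has length at most $2z$ for every $X$. It equals the standard interval when the ball of radius $z$ about $X$ is contained in $\Theta$.*
3. *For $\theta\in\theta^\circ+\mathcal L$,*
$$
\mathsf E_\theta|C_\varepsilon|\le\Bigl(1+\frac1{4z^2}+\frac{2\varepsilon}z\Bigr)\omega(\theta).
$$
4. *If $\varepsilon>0$, then $\mathsf E_\theta|C_\varepsilon|\le z^{-1}(R+d^{1/2})\,\omega(\theta)$ for every $\theta\in\Theta$.*

*Proof of part 1.* Write $C_\varepsilon=[L,U]$, fix $\theta\in\Theta$, and let

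$$
A=\{w:U(\theta+w)<\psi\},\qquad B=\{w:L(\theta+w)>\psi\}.
$$

By Lemma 3, $C_\varepsilon$ is regular, so $A$ and $B$ are separated. Let $u_\pm=a_\pm/\sigma_\pm$, or $u_\pm=e$ if $\sigma_\pm=0$. Their first coordinates are nonnegative by Lemma 1. Let $F$ be empty if $\varepsilon=0$, and otherwise let $F=\{\|w\|^2-w_1^2>\rho^2\}$. Then $\gamma(F)\le\eta$ by (5).

By (3) and (4), $U\ge\min(U_e,U_+,m_R)$, with the last term absent if $\varepsilon=0$. Let $x=\theta+w$. If $U_e(x)<\psi$, then $w_1<-z$. If $U_+(x)<\psi$, then $f_+(\theta)\ge\psi$ gives $\langle u_+,w\rangle<-z-\varepsilon$.

Suppose instead that $m_R(x)<\psi$ and $w_1\ge-z$. Then $\theta\notin\Theta_R(x)$, so $\|w\|^2>R^2+\|x-\Pi x\|^2$. Also $(\Pi x)_1<\psi$, so $\|x-\Pi x\|\ge\max(w_1,0)$. Hence $\|w\|^2-w_1^2>R^2-z^2>\rho^2$, and $w\in F$.

This proves the first inclusion in (6). The second follows in the same way from $L\le\max(L_e,L_-,m_{-R})$. Lemma 2 gives $\gamma(A)+\gamma(B)\le\alpha$. ∎

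For $\varepsilon=0$, the proof works for any critical value with $f_\pm$ and $f_0$ held fixed. For a cone with $\theta^\circ$ at its vertex, these functions do not depend on the scale of the errors. Conditioning on an independent variance estimator then shows that $C_0$, with estimated standard errors and Student's quantile, is valid in finite samples in normal linear regression.

To assess the lengths, let $\ell^*(\theta)$ be the infimum of $\mathsf E_\theta|C|$ over all valid sets $C$. The competitor may be tailored to $\theta$ and may be arbitrarily long elsewhere. Define

$$
\kappa=\int_0^1\Phi(z_{1-\alpha}-sz)\,\mathrm ds,\qquad \kappa_\infty=\int_0^\infty\Phi(z_{1-\alpha}-sz)\,\mathrm ds=\frac{(1-\alpha)z_{1-\alpha}+\phi(z_{1-\alpha})}{z}.
$$

The following form of Pratt's (1961) bound is standard; compare Cai et al. (2013) and Armstrong and Kolesár (2018).

**Proposition 2.** *For every $\theta\in\Theta$, $\ell^*(\theta)\ge\kappa\,\omega(\theta)$. If $\Theta-\theta$ is a cone, then $\ell^*(\theta)\ge\kappa_\infty\,\omega(\theta)$.*

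At $\alpha=0.05$, $\kappa\approx0.7167$, $\kappa_\infty\approx0.8499$ and $1+1/(4z^2)\approx1.0651$.

**Corollary 1.** *If $\alpha=0.05$ and $\theta\in\theta^\circ+\mathcal L$, then $\mathsf E_\theta|C_0|\le1.49\,\ell^*(\theta)$. The constant is $1.26$ if $\Theta-\theta^\circ$ is a cone. For every $\alpha$ and $\varepsilon>0$, there is a constant $c$, depending only on them, such that $\mathsf E_\theta|C_\varepsilon|\le c\,d^{1/2}\ell^*(\theta)$ for all $\theta\in\Theta$.*

The constants for $C_0$ tend to one as $\alpha\to0$. For comparison, the standard 95% interval has ratio $1/\kappa_\infty\approx1.18$ when there are no constraints at all.

### 2.4 Limits to improvement

The coverage of $C_\varepsilon$ can exceed $1-\alpha$. Any interval that gains substantially from the boundary must share this feature.

**Proposition 3.** *Suppose $\Theta$ has nonempty interior and $\psi$ takes every real value on it. If $\mathrm P_\theta(\psi\in C)=1-\alpha$ for all $\theta\in\Theta$, then $\mathsf E_\theta|C|\ge2z\kappa_\infty$ for all $\theta\in\Theta$.*

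Thus exact coverage, the criterion that Shedden and Ekvall (2026) attain asymptotically, permits an expected saving of at most about 15% at the 95% level, however small $\omega(\theta)$ is.

The next result shows that the factor $d^{1/2}$ in Corollary 1 is necessary. In particular, dimension-free efficiency at a reference point cannot be extended to all points.

**Theorem 4.** *For every $\alpha\in(0,1)$ there is a $c>0$ with the following property. For all large $d$, there is a polytope $\Theta\subseteq\mathbb R^d$ on which every valid set $C$ satisfies $\mathsf E_\theta|C|\ge c\,d^{1/2}\ell^*(\theta)$ for some $\theta\in\Theta$.*

The proof uses the random covering idea of Wyner (1975). Blanchard et al. (2018) obtain related separation rates for testing convex hypotheses.

## 3 Uniform asymptotics

Consider a sequence of models with a convex parameter set $\Theta$, on which $\psi$ is not constant, and positive definite information matrices $\mathcal I_n(\theta)$. The dimension is fixed, and $n$ need not be a sample size. Let $X_n$ be an estimator of $\theta$, not necessarily in $\Theta$, and let $\hat{\mathcal I}_n$ be a positive definite estimator of the information.

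Let $C_{n,\varepsilon}$ be the interval of Section 2 computed from $X_n$, $\hat{\mathcal I}_n$, the closure of $\Theta$, and a nonrandom reference point $\theta_n^\circ$. Here $f_\pm$ are chosen as measurable functions of $\hat{\mathcal I}_n$, and $\mathcal L$ is defined from the closure. Let $\omega_n(\theta)$ be $\omega(\theta)$ computed in the metric of $\mathcal I_n(\theta)$ and expressed on the original scale of $\psi$.

The assumptions concern a sequence $(\theta_n)$ of true parameters, and we write $\mathcal I_n=\mathcal I_n(\theta_n)$.

**Assumption 1.** The matrix $\mathcal I_n^{-1/2}\hat{\mathcal I}_n\mathcal I_n^{-1/2}$ converges in probability to $I_d$.

**Assumption 2.** The conditional distribution of $\mathcal I_n^{1/2}(X_n-\theta_n)$ given $\hat{\mathcal I}_n$ converges weakly, in probability, to $\mathrm N_d(0,I_d)$.

**Theorem 5.** *If Assumptions 1 and 2 hold along every sequence in $K\subseteq\Theta$, then*

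$$
\liminf_{n\to\infty}\ \inf_{\theta\in K}\mathrm P_\theta(\psi\in C_{n,\varepsilon})\ge1-\alpha.
$$

*Moreover, along every sequence in $K$:*

1. *$|C_{n,\varepsilon}|\le2z(\hat{\mathcal I}_n^{-1})_{11}^{1/2}=2z\bar{\mathcal I}_n^{-1/2}\{1+o_p(1)\}$;*
2. *if $\theta_n\in\theta_n^\circ+\mathcal L$, then for every $M>0$,*
$$
\limsup_{n\to\infty}\mathsf E\min\{|C_{n,\varepsilon}|/\omega_n(\theta_n),M\}\le1+\frac1{4z^2}+\frac{2\varepsilon}z;
$$
3. *if $\varepsilon>0$, then $|C_{n,\varepsilon}|=O_p\{\omega_n(\theta_n)\}$.*

The scale $\omega_n(\theta_n)$ can be of smaller order than $\bar{\mathcal I}_n^{-1/2}$. It is the optimal scale under local asymptotic normality. By this we mean that, whenever $\theta_n'\in\Theta$ and $\|\mathcal I_n^{1/2}(\theta_n'-\theta_n)\|\to h<\infty$ along a subsequence, the log-likelihood ratio of $\theta_n'$ to $\theta_n$ converges along it to $\mathrm N(-h^2/2,h^2)$ under $\theta_n$.

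**Proposition 6.** *If local asymptotic normality holds along $(\theta_n)$ and $\liminf_n\inf_{\theta\in\Theta}\mathrm P_\theta(\psi\in C_n)\ge1-\alpha$, then*

$$
\liminf_{n\to\infty}\mathsf E\min\{|C_n|/\omega_n(\theta_n),1\}\ge\kappa.
$$

An estimator $X_n$ is available under conditions like those of Shedden and Ekvall (2026, Section 2.3), imposed on all coordinates and only within $\Theta$. Suppose the score satisfies $\mathcal I_n^{-1/2}S_n(\theta_n)\rightsquigarrow\mathrm N_d(0,I_d)$, and $\hat\theta_n\in\Theta$ satisfies $\mathcal I_n^{1/2}(\hat\theta_n-\theta_n)=O_p(1)$. Suppose also that the observed and expected information, multiplied on both sides by $\mathcal I_n^{-1/2}$, converge in probability to $I_d$ uniformly within bounded information distance of $\theta_n$. Following Ketz (2018), take

$$
X_n=\hat\theta_n+\mathcal I_n(\hat\theta_n)^{-1}S_n(\hat\theta_n).
$$

Integrating the observed information along the segment from $\theta_n$ to $\hat\theta_n$ gives $\mathcal I_n^{1/2}(X_n-\theta_n)=\mathcal I_n^{-1/2}S_n(\theta_n)+o_p(1)$. The standard interval is then the first-order form of the efficient score interval.

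The conditioning in Assumption 2 has a purpose. The biases of $f_\pm$ and $f_0$ can be much larger than their standard errors, so a small dependence of their coefficients on $X_n$ need not be negligible. We do not claim validity for an arbitrary plug-in estimator. With independent observations, $\hat{\mathcal I}_n$ can be computed from a vanishing fraction of the sample. The following device needs no independence.

**Lemma 4.** *Suppose that, along every sequence in $K$, $\mathcal I_n^{1/2}(X_n-\theta_n)\rightsquigarrow\mathrm N_d(0,I_d)$ and $\mathcal I_n^{-1/2}\tilde{\mathcal I}_n\mathcal I_n^{-1/2}-I_d=o_p(\tau_n)$, where $\tilde{\mathcal I}_n$ is positive definite and $\tau_n\downarrow0$ is known. Let $E$ be a symmetric matrix, independent of the data, with density proportional to $\exp(-\operatorname{tr}E^2/2)$. Then the conclusions of Theorem 5 hold with*

$$
\hat{\mathcal I}_n=\tilde{\mathcal I}_n^{1/2}(I_d+\tau_nE)\tilde{\mathcal I}_n^{1/2},
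$$

*replaced by $\tilde{\mathcal I}_n$ when it is not positive definite.*

## 4 Examples

### 4.1 Sign restrictions

Let $Y_0\sim\mathrm N(\psi+b^{\mathsf T}\lambda,1)$ and $Y\sim\mathrm N_k(\lambda,\Sigma)$ be independent, with $b$ known, $\psi\in\mathbb R$ and $\lambda\in[0,\infty)^k$. Take $\theta^\circ=0$. The standard estimator is $Y_0-b^{\mathsf T}Y$, and $f_0=Y_0$. If $\Sigma=I_k$ and $b^+$ and $b^-$ are the positive and negative parts of $b$, then

$$
f_+=Y_0+(b^-)^{\mathsf T}Y,\qquad f_-=Y_0-(b^+)^{\mathsf T}Y.
$$

These are the estimators behind the optimal one-sided limits of Ketz and McCloskey (2025). Combining them as in (3) needs no adjustment of the critical value, whatever $k$ is.

Imposing all the constraints directly can fail badly. Let $\Sigma=I_k$, $b_j=k^{-1/2}$ and $\lambda=0$. The constrained maximum likelihood estimator $Y_0-\sum_jb_j\max(Y_j,0)$ has bias $-(k/2\pi)^{1/2}$ and variance at most two. The profile likelihood interval contains it and, by Lemma 3, has length at most $2\sqrt2\,z$. Its coverage therefore tends to zero as $k\to\infty$.

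Two inequalities already allow an unbounded gain. Let $k=2$ and $b=(1,-1)^{\mathsf T}$, and suppose $Y_1+Y_2$ and $Y_1-Y_2$ are independent with variances $1$ and $M^2$. The standard estimator has standard error $s=(1+M^2)^{1/2}$. The estimators $Y_0\pm(Y_1+Y_2)$ have variance two and biases $2\lambda_1$ and $-2\lambda_2$, so $\omega\le2\sqrt2\,z$ at $\lambda=0$. At the 95% level, the expected lengths at $\lambda=0$ are as follows.

| Confidence set | Expected length |
|---|---|
| Standard interval | $3.92\,s$ |
| Any set with exact coverage | at least $3.33\,s$ |
| Cox's interval, from any one combination of the inequalities | at least $1.95\,s$ |
| $C_0$ | at most $5.91$, for every $M$ |

The third row holds because, at the boundary, the expected length of Cox's interval is the average of the standard and restricted lengths. The scores become collinear as $M\to\infty$, and only the last row stays bounded.

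### 4.2 Covariance parameters in mixed models

Let $Y_1,\dots,Y_n$ be independent $\mathrm N_k\{0,V(\theta)\}$, where $k$ is fixed and $V$ is linear and injective. Let $\Theta$ be a convex set on which $V(\theta)$ is positive definite. This includes any number of variance components, as well as positive semidefinite covariance matrices of random coefficients.

Let $Q_0$ and $Q_1$ be the sample second-moment matrices of the first $n_0$ and the remaining $n_1$ observations, where $n_0\to\infty$ and $n_0/n\to0$. With $\|\cdot\|_F$ the Frobenius norm, define

$$
X_n=\arg\min_{v\in\mathbb R^d}\bigl\|Q_0^{-1/2}\{V(v)-Q_1\}Q_0^{-1/2}\bigr\|_F,\qquad v^{\mathsf T}\hat{\mathcal I}_nv=\frac{n_1}2\bigl\|Q_0^{-1/2}V(v)Q_0^{-1/2}\bigr\|_F^2.
$$

**Proposition 7.** *Assumptions 1 and 2 hold along every sequence in $\Theta$, even if the map $V$ depends on $n$.*

As an instance, let each $Y_i$ consist of one pair of identical twins and one pair of fraternal twins. Let $\psi$, $\lambda_1$ and $\lambda_2$ be the genetic, shared and individual variances. Each measurement has variance $\psi+\lambda_1+\lambda_2$, and the two within-pair covariances are $\psi+\lambda_1$ and $\psi/2+\lambda_1$. At $\theta^\circ=(0,0,1)$,

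$$
v^{\mathsf T}\mathcal I_nv=n\{2(v_1+v_2+v_3)^2+(v_1+v_2)^2+(v_1/2+v_2)^2\}.
$$

Hence $\bar{\mathcal I}_n^{-1}=8/n$ and, for large $n$, $\omega_n(\theta^\circ)=z(0.8/n)^{1/2}$. At the 95% level, Theorem 5 bounds the asymptotic expected length of $C_{n,0}$ by $1.87n^{-1/2}$. The standard interval has length $11.09n^{-1/2}$, or $5.54n^{-1/2}$ on average after truncation at zero.

## Appendix A Proofs

### A.1 Proofs for Section 2

*Proof of Lemma 1.* Let $\theta^+$ maximize $\theta_1$ over the intersection of $\Theta$ with the ball of radius $z$ about $\theta^\circ$. The relative interior of $\Theta$ meets the interior of the ball, so the normal cone of the intersection is the sum of the two normal cones (Rockafellar, 1970, Corollary 23.8.1). Thus $e=\nu+a_+$, where $\nu$ is normal to $\Theta$ at $\theta^+$ and $a_+=\mu(\theta^+-\theta^\circ)$. Here $\mu\ge0$, and $\mu=0$ unless $\|\theta^+-\theta^\circ\|=z$.

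Put $f_+(x)=\theta^+_1+\langle a_+,x-\theta^+\rangle$. For $\theta\in\Theta$, we have $f_+(\theta)-\theta_1=-\langle\nu,\theta-\theta^+\rangle\ge0$, which is part 1. Since $\langle a_+,\theta^+-\theta^\circ\rangle=z\sigma_+$, part 2 holds. Finally, $\langle\nu,a_+\rangle\ge0$ because $\theta^\circ\in\Theta$, and $\nu$ is orthogonal to $\mathcal L$. This gives part 3. Replacing $e$ by $-e$ gives $-f_-$. ∎

*Proof of Lemma 3.* For an affine $f$, the inequality $U(x)<L(y)$ gives $2z\sigma<f(y)-f(x)\le\sigma\|x-y\|$. Hence $\sigma>0$ and $\|x-y\|>2z$.

Maxima and minima preserve the bounds on the length. If $\max(U,U')(x)<\max(L,L')(y)$, apply regularity to the interval that attains the right-hand side. For a minimum, use the interval that attains the left-hand side.

It remains to treat $m_s$, which is nondecreasing in $s$. We first show it is 1-Lipschitz in $s$. By symmetry, it suffices to consider $0\le s<s'$. Let $\theta'$ attain $m_{s'}(x)$, and put $\Delta=\|\theta'-\Pi x\|$ and $u=s'-s$. If $\Delta\le u$, then $m_{s'}-m_s\le m_{s'}-m_0\le u$. Otherwise, move $\theta'$ the distance $u$ toward $\Pi x$, to a point $\theta''$. Then

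$$
\|x-\theta''\|^2-\|x-\Pi x\|^2\le\Bigl(1-\frac u\Delta\Bigr)s'^2-u(\Delta-u)=s^2-\frac u\Delta(s'-\Delta)^2\le s^2.
$$

Hence $m_s\ge\theta_1''\ge m_{s'}-u$.

Now suppose $m_{s+z}(x)<t<m_{s-z}(y)$. The closed convex sets $\Theta^\pm=\{\theta\in\Theta:\pm(\theta_1-t)\ge0\}$ are nonempty. Let $\Pi_\pm$ be the projections onto them, and put

$$
g_\pm(v)=\bigl(\|v-\Pi_\pm v\|^2-\|v-\Pi v\|^2\bigr)^{1/2}.
$$

The gradient of $g_\pm^2$ is $2(\Pi v-\Pi_\pm v)$, whose norm is at most $2g_\pm$ by the Pythagorean inequality. Hence $g_\pm$ is 1-Lipschitz. At each $v$, at least one of $g_+$ and $g_-$ vanishes. A segment from $\{g_+>0\}$ to $\{g_->0\}$ therefore contains a point where both vanish, so $g=g_+-g_-$ is 1-Lipschitz.

If $m_r(v)<t$, then $g(v)\ge r$. Indeed, for $r\ge0$ the set $\Theta_r(v)$ misses $\Theta^+$, so $g(v)=g_+(v)>r$. For $r<0$ the set $\Theta_{-r}(v)$ meets $\Theta^-$, so $g_-(v)\le-r$. Symmetrically, $m_r(v)>t$ implies $g(v)\le r$. Thus $\|x-y\|\ge g(x)-g(y)\ge2z$.

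Since $z>0$ was arbitrary, these two facts also show that $m_s$ is continuous in $x$. ∎

*Proof of Theorem 1, parts 2–4.* The first claim of part 2 follows from regularity. Suppose the ball of radius $z$ about $X$ is in $\Theta$. The affine function $f_+(x)-x_1$ is nonnegative on the ball, and its gradient has norm at least $1-\sigma_+$. Its value at $X$ is therefore at least $z(1-\sigma_+)$, so both endpoints of $I_+$ are at least those of $I_e$. Similarly, both endpoints of $I_-$ are at most those of $I_e$. Hence $G=I_e$. Also $m_{\pm z}=X_1\pm z$ and $\rho\ge z$, so (4) leaves $G$ unchanged.

For part 3, translating $X$ by $v\in\mathcal L$ translates every interval in (3) and (4) by $v_1$, and $\omega(\theta+v)=\omega(\theta)$. We may therefore take $\theta=\theta^\circ$. Write $W=X-\theta^\circ$ and $\omega_\pm=\omega_\pm(\theta^\circ,z)$. By (3) and (4), $U\le\max(U_+,U_0,m_{-\rho})$, with the last term absent if $\varepsilon=0$.

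Let $v$ be the projection of $W$ onto $\mathcal L$, and let $\theta'=\theta^\circ+v$. Then $\theta'\in\Theta$, $\theta'_1=f_0(X)$ and $\|X-\theta'\|\le\|W\|$. If $\|W\|\le\rho$, then $\theta'\in\Theta_\rho(X)$, so $m_{-\rho}\le f_0(X)$. In any case, $\Pi X-v$ is in $\Theta$, at distance $\|\Pi X-\theta'\|\le\|W\|$ from $\theta^\circ$. For $\|W\|>\rho$, (2) then gives

$$
m_{-\rho}\le(\Pi X)_1\le f_0(X)+\omega_+\|W\|/z.
$$

Let $q(w)=z^{-1}\|w\|1\{\|w\|>\rho\}$, with $q=0$ if $\varepsilon=0$. The preceding bounds and their counterparts for $L$ give

$$
U\le\max(U_+,U_0)+\omega_+q(W),\qquad L\ge\min(L_-,L_0)-\omega_-q(W). \tag{8}
$$

By Lemma 1, $\mathsf EU_+=\theta_1^\circ+\omega_++\varepsilon\sigma_+\le\theta_1^\circ+(1+\varepsilon/z)\omega_+$. Because $a_0$ is also the projection of $a_+$ onto $\mathcal L$, the difference $U_0-U_+$ is normal with variance $\sigma_+^2-\sigma_0^2$ and mean at most $-z(\sigma_+-\sigma_0)$. If $\sigma_+=\sigma_0$, it is a nonpositive constant. Otherwise, the inequality $\max(y-c,0)\le\max(y,0)^2/(4c)$ for $c>0$ gives

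$$
\mathsf E\max(U_0-U_+,0)\le\frac{\sigma_+^2-\sigma_0^2}{8z(\sigma_+-\sigma_0)}\le\frac{\sigma_+}{4z}\le\frac{\omega_+}{4z^2}.
$$

By (5), $\mathsf Eq(W)\le\varepsilon/z$. The expectation of the upper bound in (8) is thus at most $\theta_1^\circ+\{1+1/(4z^2)+2\varepsilon/z\}\omega_+$. The lower bound is handled symmetrically, and subtracting proves part 3.

For part 4, (4) gives $C_\varepsilon\subseteq[m_{-R},m_R]$. Every point of $\Theta_R(X)$ is within $R$ of $\Pi X$, and hence within $R+\|X-\theta\|$ of $\theta$. By (2),

$$
|C_\varepsilon|\le z^{-1}(R+\|X-\theta\|)\,\omega(\theta). \tag{9}
$$

Taking expectations completes the proof. ∎

*Proof of Proposition 2.* Let $C$ be valid. For $s\in(0,1)$, convexity gives a point of $\Theta$ within $sz$ of $\theta$ whose first coordinate is $t=\theta_1\pm s\omega_\pm(\theta,z)$. The set covers $t$ with probability at least $1-\alpha$ under that point. The Neyman–Pearson lemma gives $\mathrm P_\theta(t\in C)\ge\Phi(z_{1-\alpha}-sz)$. Now integrate, using $\mathsf E_\theta|C|=\int\mathrm P_\theta(t\in C)\,\mathrm dt$. If $\Theta-\theta$ is a cone, every $s>0$ is allowed. ∎

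*Proof of Proposition 3.* Fix $t\in\mathbb R$. The section $\{\lambda:(t,\lambda)\in\Theta\}$ has nonempty interior, so $(X_2,\dots,X_d)$ is complete for the submodel $\psi=t$. Given these coordinates, the probability that $t\in C$ under $\psi=t$ is therefore $1-\alpha$ almost surely. Applying the Neyman–Pearson lemma conditionally gives $\mathrm P_\theta(t\in C)\ge\Phi(z_{1-\alpha}-|t-\theta_1|)$ for every $\theta$. The integral over $t$ is $2z\kappa_\infty$. ∎

*Proof of Theorem 4.* Let $k=d-1$, $N=\lceil e^{k/20}\rceil$ and $\tau=(1-\alpha)/4$. Draw $\lambda_1,\dots,\lambda_N,\lambda_1',\dots,\lambda_N'$ independently and uniformly from $\{\pm1/5\}^k$. By Hoeffding's inequality, with probability at least $1-N^2e^{-k/8}\to1$,

$$
\langle\lambda_i,\lambda_j'\rangle\le k/50\quad\text{for all }i,j. \tag{10}
$$

Let $Q$ and $Q'$ be the equally weighted mixtures of $\mathrm N_k(\lambda_i,I_k)$ and of $\mathrm N_k(\lambda_j',I_k)$, and let $\bar Q$ be the mixture over the whole cube. In one coordinate, the density ratio of $\mathrm N(1/5,1)$ to $\bar Q$ is $1+\tanh(x/5)$. Its mean under $\mathrm N(1/5,1)$ is at most $1+1/25$, since $\tanh$ is odd and 1-Lipschitz. By independence of the draws, the expected chi-squared divergence of $Q$ from $\bar Q$ is at most

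$$
N^{-1}(1+1/25)^k\le e^{-k/100}.
$$

The same holds for $Q'$. For large $d$, we can therefore fix points that satisfy (10) and make the total variation distance between $Q$ and $Q'$ at most $\tau$.

Let $\Theta$ be the convex hull of the points $\theta^i=(0,\lambda_i)$ and the segments $[0,\tau]\times\{\lambda_j'\}$. Suppose $(\psi,\lambda)\in\Theta$ is a convex combination with total weight $w$ on the segments. Then $0\le\psi\le\tau w$ and, by (10), $\langle\lambda_i,\lambda_i-\lambda\rangle\ge wk/50$. Since $\|\lambda_i\|=k^{1/2}/5$, this gives $\|\lambda-\lambda_i\|\ge wk^{1/2}/10$. Hence $\omega(\theta^i)\le10\tau zk^{-1/2}$. Theorem 1 with $\theta^\circ=\theta^i$ yields

$$
\ell^*(\theta^i)\le10\{1+1/(4z^2)\}\tau zk^{-1/2}.
$$

Let $C$ be valid and $t\in[0,\tau]$. Under $\mathrm N(t,1)\times Q'$, the set covers $t$ with probability at least $1-\alpha$. This distribution is within $2\tau$ in total variation of $\mathrm N(0,1)\times Q$. Integrating over $t$ gives

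$$
\frac1N\sum_{i=1}^N\mathsf E_{\theta^i}|C|\ge\tau(1-\alpha-2\tau)=\frac{\tau(1-\alpha)}2.
$$

Some $\theta^i$ therefore has the stated property. ∎

### A.2 Proofs for Section 3

*Proof of Theorem 5.* It suffices to argue along an arbitrary sequence in $K$. Condition on $\hat{\mathcal I}_n$, pass to the coordinates of Section 2 that it determines, and let $W_n$ be $X_n-\theta_n$ in those coordinates. By Assumption 1, $W_n$ is obtained from $\mathcal I_n^{1/2}(X_n-\theta_n)$ by a matrix that depends only on $\hat{\mathcal I}_n$ and is within $o_p(1)$ of an orthogonal one. By Assumption 2, the Prohorov distance $\pi_n$ between the conditional law of $W_n$ and $\gamma$ tends to zero in probability.

Let $A$, $B$ and $F$ be as in the proof of Theorem 1, part 1, and denote open $\delta$-neighborhoods by a superscript. The sets $A^\delta$, $B^\delta$ and $F^\delta$ satisfy the separation condition and (6) with $z-\delta$ in place of $z$. If $\varepsilon=0$, then $F^\delta$ is empty. If $\varepsilon>0$, then (5) gives, for all small $\delta$ and independently of $n$,

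$$
\gamma(F^\delta)\le\mathrm P(\|Z\|>\rho-\delta)\le\eta(z,\varepsilon)\le\eta(z-\delta,\varepsilon).
$$

On $\{\pi_n<\delta\}$, Lemma 2 therefore bounds the conditional non-coverage probability by

$$
\gamma(A^\delta\cup B^\delta)+\delta\le2\Phi(-z+\delta)+\delta.
$$

Letting $n\to\infty$ and then $\delta\to0$ proves the coverage statement.

Part 1 follows from Theorem 1 and Assumption 1. Let $\hat\omega_n$ be $\omega(\theta_n)$ in the metric of $\hat{\mathcal I}_n$. The balls in the two metrics are nested up to factors $1+o_p(1)$, so convexity gives $\hat\omega_n/\omega_n(\theta_n)\to1$ in probability. Part 3 now follows from (9).

For part 2, (8) gives $|C_{n,\varepsilon}|/\hat\omega_n\le h_n(W_n)+q(W_n)$. The function $h_n$ depends only on $\hat{\mathcal I}_n$, is nonnegative, and is $z^{-1}$-Lipschitz because $z\sigma_0\le z\sigma_\pm\le\omega_\pm$. The function $q$ is fixed and continuous almost everywhere. Hence the conditional expectation of $\min\{h_n(W_n),M\}+\min\{q(W_n),M\}$ differs by $o_p(1)$ from its value under $\gamma$. That value is at most $1+1/(4z^2)+2\varepsilon/z$, by the calculation following (8). Bounded convergence completes the proof. ∎

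*Proof of Proposition 6.* Choose $\theta_n^\pm\in\Theta$ within information distance $z$ of $\theta_n$, with $\psi_n^-\le\psi_n\le\psi_n^+$ and $(\psi_n^+-\psi_n^-)/\omega_n(\theta_n)\to1$. Fix $s\in(0,1)$. The points $\theta_n+s(\theta_n^\pm-\theta_n)$ are in $\Theta$ and within information distance $sz$ of $\theta_n$. The Neyman–Pearson lemma and Le Cam's third lemma, applied along subsequences on which the distance converges, give

$$
\liminf_{n\to\infty}\mathrm P_{\theta_n}\{\psi_n+s(\psi_n^\pm-\psi_n)\in C_n\}\ge\Phi(z_{1-\alpha}-sz).
$$

By Fatou's lemma, $\liminf_n\mathsf E|C_n\cap[\psi_n^-,\psi_n^+]|/\omega_n(\theta_n)\ge\kappa$. The intersection has measure at most $\min\{|C_n|,\omega_n(\theta_n)\}$, which gives the claim. ∎

*Proof of Lemma 4.* Let $M_n=\mathcal I_n^{-1/2}\tilde{\mathcal I}_n\mathcal I_n^{-1/2}$. The event that $I_d+\tau_nE$ is not positive definite has vanishing probability and can be ignored. The law of $E$ is orthogonally invariant, so given the data, $\mathcal I_n^{-1/2}\hat{\mathcal I}_n\mathcal I_n^{-1/2}$ is distributed as $M_n+\tau_nM_n^{1/2}EM_n^{1/2}$. Since $M_n-I_d=o_p(\tau_n)$, this normal distribution is within $o_p(1)$ in total variation of that of $I_d+\tau_nE$.

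The law of $(X_n,\hat{\mathcal I}_n)$ is therefore within $o(1)$ in total variation of the law of

$$
\bigl(X_n,\ \mathcal I_n^{1/2}(I_d+\tau_nE)\mathcal I_n^{1/2}\bigr).
$$

The latter pair has independent components and satisfies Assumptions 1 and 2. The inequality in part 1 of Theorem 5 holds for every outcome. The other conclusions concern probabilities and expectations of bounded variables along sequences, so they transfer. ∎

### A.3 Proofs for Section 4

*Proof of Proposition 7.* Write $V_n=V(\theta_n)$. The information satisfies

$$
v^{\mathsf T}\mathcal I_nv=\frac n2\bigl\|V_n^{-1/2}V(v)V_n^{-1/2}\bigr\|_F^2.
$$

The matrices $V_n^{-1/2}Q_jV_n^{-1/2}$, $j\in\{0,1\}$, are independent. Their laws depend on neither $\theta_n$ nor $V$, and they tend to $I_k$ in probability. Hence $Q_0^{-1/2}V_n^{1/2}$ is within $o_p(1)$ of an orthogonal matrix, which gives Assumption 1.

By the central limit theorem, conditionally on $Q_0$,

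$$
T_n=(n_1/2)^{1/2}Q_0^{-1/2}(Q_1-V_n)Q_0^{-1/2}
$$

converges weakly, in probability, to a standard normal element of the symmetric matrices with the Frobenius inner product. The map $v\mapsto(n_1/2)^{1/2}Q_0^{-1/2}V(v)Q_0^{-1/2}$ is an isometry from $\mathbb R^d$, with the metric of $\hat{\mathcal I}_n$, into that space. It sends $X_n-\theta_n$ to the orthogonal projection of $T_n$ onto its range, which depends only on $Q_0$. Thus $\hat{\mathcal I}_n^{1/2}(X_n-\theta_n)$ is asymptotically standard normal given $Q_0$, and hence given $\hat{\mathcal I}_n$. Together with Assumption 1, this gives Assumption 2. ∎
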